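\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks, citecolor=blue, linkcolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\vol}{\operatorname{vol}}
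\newcommand{\dd}{\mathrm{d}}

\title{A Superpolynomial Lower Bound for the Bogolyubov--Ruzsa Lemma\\ in Cyclic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $A$ have density $\alpha$ in a finite Abelian group, and let $L=\log_2(2/\alpha)$. Fei and, independently, Hosseini, Kelley and Lovett recently improved a theorem of Sanders by finding a Bohr set of density $\exp(-O(L^3\log(2L)))$ in $2A-2A$. The natural goal is the polynomial density $\alpha^{O(1)}$. We show that in $\bZ/N\bZ$ this goal cannot be reached with any fixed number of summands. There are sets $A$ for which every Bohr set in $kA-kA$, of any rank and of radius at most $\sqrt2$, has density at most $\exp(-c_kL\log L/\log\log L)$. If the rank is $O(L)$, then the radius is at most $L^{-\Omega(1)}$.

Our set is a random generalized arithmetic progression. The main idea is that a large Bohr set inside a progression gives rise to a linear map of small height into the lattice of relations of the progression. A random lattice admits no such map.
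\end{abstract}

\tableofcontents

\newpage

\section{Introduction}

Let $G$ be a finite Abelian group, and let $A\subseteq G$ have density $\alpha=|A|/|G|$. Write $kA$ for the set of sums of $k$ elements of $A$. However irregular $A$ may be, a few additions and subtractions produce a set with a highly structured part. We are concerned with the following informal question.

\begin{question}\label{ques:one}
How large a structured set must $kA-kA$ contain?
\end{question}

Since the work of Bogolyubov~\cite{Bog39} and Ruzsa~\cite{Ruz94}, the standard structured sets in this problem have been Bohr sets.

\begin{notation}
For a set $\Lambda$ of characters of $G$ and a number $\rho>0$, the Bohr set of \emph{rank} $|\Lambda|$ and \emph{radius} $\rho$ is
\[
B(\Lambda,\rho):=\{b\in G : |\chi(b)-1|\leq\rho\text{ for all }\chi\in\Lambda\}.
\]
We write $L=\log_2(2/\alpha)$. Logarithms without a subscript are natural.
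\end{notation}

For $\rho\leq1$ we have the standard estimate~\cite[Lemma 4.20]{TV06}
\begin{equation}\label{eq:bohr_size}
|B(\Lambda,\rho)|\geq(\rho/2\pi)^{|\Lambda|}\,|G|.
\end{equation}
Bogolyubov's argument finds in $2A-2A$ a Bohr set of radius $\sqrt2$ and rank at most $\alpha^{-2}$. When we measure a Bohr set by its size, we always assume $\rho\leq\sqrt2$.\footnote{Some restriction is needed. In a group of odd prime order, every symmetric set containing $0$ is a Bohr set of radius slightly less than $2$.} If $A$ is a subgroup, then $kA-kA=A$, so the best one could hope for in general is density polynomial in $\alpha$. This turns Question~\ref{ques:one} into:

\begin{question}\label{ques:two}
Is there a fixed $k$ such that $kA-kA$ always contains a Bohr set of density $\alpha^{O(1)}$?
\end{question}

For $G=\bF_2^n$, where Bohr sets are subspaces, a positive answer is the polynomial Bogolyubov--Ruzsa conjecture; see~\cite[Conjecture 1]{HKL26}. Following Chang~\cite{Cha02} and Schoen~\cite{Sch11}, Sanders~\cite{San12} used the almost-periodicity method of Croot and Sisask~\cite{CS10} to obtain rank $O(L^4)$ in every finite Abelian group. This was recently improved as follows.

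\begin{theorem}[{\cite[Corollary 1.9]{Fei26}; see also \cite{HKL26}}]\label{thm:Fei}
There is an absolute constant $C$ such that $2A-2A$ always contains a Bohr set $B=B(\Lambda,\rho)$ with
\[
|\Lambda|\leq CL^3,\qquad \rho\geq C^{-1}L^{-3},\qquad |B|\geq\exp\bigl(-CL^3\log(2L)\bigr)\,|G|.
\]
\end{theorem}

In $\bF_2^n$, more summands give codimension $O(L^2)$~\cite{HKL26,PRS26}. Theorem~\ref{thm:Fei} leaves room for improvement in several directions.
\begin{enumerate}[label=(\arabic*)]
\item Can the density of $B$ be raised to $\alpha^{O(1)}$?
\item Can the rank be lowered to $O(L)$ while the radius stays constant, as in Bogolyubov's theorem? By~\eqref{eq:bohr_size}, this would answer (1).
\item Does (1) become true if we allow more summands, Bohr sets of arbitrarily large rank, or translates of Bohr sets?
\item Can the rank be lowered to $O(L)$ if the radius is allowed to shrink?
\end{enumerate}

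In $\bF_2^n$, questions (1), (2) and (4) coincide. We show that in cyclic groups the answer to (1), (2) and (3) is no.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ with the following property. Let $\alpha\in(0,c)$ and $L=\log_2(2/\alpha)$, let $1\leq k\leq L$ be an integer, and put $L_k=L/\log(2k)$. For every prime $N\geq L^{3L}$ there is a set $A\subseteq\bZ/N\bZ$ of density at least $\alpha$ such that every Bohr set $B=B(\Lambda,\rho)$ with $\rho\leq\sqrt2$ that has a translate inside $kA-kA$ satisfies
\begin{equation}\label{eq:main_any_rank}
|B|\leq\exp\left(-c\,L_k\,\frac{\log L}{\log\log L}\right)N.
\end{equation}
If in addition $|\Lambda|\leq cL_k\log L/\log\log L$, then
\begin{equation}\label{eq:main_low_rank}
|B|\leq\exp\bigl(-c\,L_k\log L\bigr)\,N.
\end{equation}
\end{theorem}

Thus Question~\ref{ques:two} has a negative answer. In fact, a polynomial bound would require at least $L^{\Omega(1/\log\log L)}$ summands. We know of no earlier superpolynomial lower bound for Bohr sets in $kA-kA$ with $k\geq2$. The barrier in~\cite[Theorem 4]{HKL26} is of a different kind: it limits the almost-periods of a convolution, whereas Theorem~\ref{thm:main} limits the sumset itself.

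We do not settle question (4), and Theorem~\ref{thm:main} says nothing about the conjecture in $\bF_2^n$. It also leaves untouched the formulations that use convex progressions in place of Bohr sets (see~\cite{San13}), because our set $A$ is itself a progression.

\subsection{Technical Overview}

Let $n$ be of order $L_k$. Choose $a_1,\dots,a_n\in\bZ/N\bZ$ at random, and consider the progression
\[
P=\{x_1a_1+\dots+x_na_n : x_i\in\bZ,\ |x_i|\leq R\},
\]
where $R$ is a small constant multiple of $N^{1/n}$. Then $P$ has density $2^{-\Theta(n)}$. Our set $A$ is the same progression with sides shortened by a factor of $4k$. Everything depends on the lattice $\cL\subseteq\bZ^n$ of relations among $a_1,\dots,a_n$.

If $\cL$ were a box-shaped lattice such as $20R\cdot\bZ^n$, then $P$ would essentially be a Bohr set. A random lattice with the same determinant looks quite different: its shortest vectors have Euclidean length of order $\sqrt n\,R$ rather than $R$. We expect to lose this factor $\sqrt n$ in each of the $n$ dimensions. The difficulty is that a Bohr set in $P$ may use any number of characters, and it may be scattered through $P$ in a complicated way.

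We overcome this by attaching a \emph{height} to $\cL$. Roughly speaking, it is the least cost of mapping a finite-index subgroup of $\bZ^{\lfloor n/2\rfloor}$ linearly into $\cL$. In Section~\ref{subsec:random}, a first moment computation shows that a random lattice has height $n^{\Omega(n)}$.

The remaining subsections show that a large Bohr set inside $P$ forces the height to be small. A Bohr set is the set of points of a lattice $U\supseteq\bZ^d$ lying in a cube, and the coordinates of $P$ define a locally additive function on these points (Section~\ref{subsec:lift}). We pass to a subspace in which $U$ is so fine that the function has to be linear (Sections~\ref{subsec:fine} and~\ref{subsec:linear}). This linear map sends integer points into $\cL$, and the density of the Bohr set bounds its height (Section~\ref{subsec:height}).

The closest earlier work is that of Lovett and Regev~\cite{LR17}. They used random lattices and the reverse Minkowski theorem~\cite{RS24} to show that the lattice points of a convex body cannot always be approximated by a generalized arithmetic progression with only polynomial losses. We take from them the idea of playing these two tools against each other. In our problem the roles are reversed: the progression is the given object, and the sets that fail to approximate it are Bohr sets. Our first moment computation is in the tradition of Siegel~\cite{Sie45} and Schmidt~\cite{Sch68}. The passage to a fine sublattice rests on theorems of Gowers, Green, Manners and Tao~\cite{GGMT25}, Milman~\cite{Mil86}, Regev and Stephens-Davidowitz~\cite{RS24}, and Reis and Rothvoss~\cite{RR23}, all of which we state below. The factor $\log\log L$ in~\eqref{eq:main_any_rank} comes from the logarithmic factors in the last two.

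\subsection{Applications to Additive Combinatorics}

We record two consequences. The first concerns the trade-off between rank and radius.

\begin{corollary}\label{cor:tradeoff}
For every positive integer $k$ and every $\kappa\geq1$ there is $c'>0$ with the following property. Let $\alpha\in(0,c')$, and let $A$ be the set given by Theorem~\ref{thm:main}. Suppose that $B(\Lambda,\rho)\subseteq kA-kA$.
\begin{enumerate}[label=(\alph*)]
\item If $\rho\geq1/\kappa$, then $|\Lambda|\geq c'L\log L/\log\log L$.
\item If $|\Lambda|\leq\kappa L$, then $\rho\leq L^{-c'}$.
\end{enumerate}
\end{corollary}

Schoen and Shkredov~\cite{SS14} formulate the conjecture in $\bZ/N\bZ$ with rank $O(L)$ and radius $\Omega(1/L)$, which would give density $\exp(-O(L\log L))$. Part (b) shows that a polynomially small radius cannot be avoided in such a statement, and~\eqref{eq:main_low_rank} shows that the resulting density would be optimal for that rank.

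The second consequence concerns sets of size $N^{1-o(1)}$.

\begin{corollary}\label{cor:sparse}
There is an absolute constant $c>0$ such that, for every positive integer $k$ and every sufficiently large prime $N$, some $A\subseteq\bZ/N\bZ$ with
\[
|A|\geq N^{1-\log(84k)/\log\log N}
\]
has the following property. Every Bohr set in $kA-kA$ of radius at most $\sqrt2$ has at most $N^{1-c/\log\log\log N}$ elements. If its rank is at most $c\log N/\log\log\log N$, then it has at most $N^{1-c}$ elements.
\end{corollary}

Our analysis of the progression $P$ is sharp up to the factor $\log\log n$; see Proposition~\ref{prop:sharp}.

\section{Bohr Sets Inside a Random Progression}

The goal of this section is Lemma~\ref{lem:main}, which bounds every Bohr set contained in a suitable progression. Theorem~\ref{thm:main} and its corollaries are derived from it in Section~\ref{sec:applications}. Two auxiliary results, on lattices and on volumes, are proved in Appendices~\ref{app:lattice} and~\ref{app:volume}.

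The letter $C$ denotes an absolute constant that may change from one occurrence to the next. Throughout this section, $n$ is larger than a suitable absolute constant, $N\geq n^{3n}$ is prime, and $G=\bZ/N\bZ$. We put
\[
m=\lfloor n/2\rfloor,\qquad R=\lfloor N^{1/n}/20\rfloor,
\]
so that
\begin{equation}\label{eq:R}
R\geq n^2\qquad\text{and}\qquad(20R)^n\leq N\leq(21R)^n.
\end{equation}

\subsection{Progressions and Their Lattices}

\begin{notation}
For $a=(a_1,\dots,a_n)\in G^n$, define $\pi_a:\bZ^n\to G$ by $\pi_a(x)=\sum_ix_ia_i$, and put
\[
\cL_a:=\ker\pi_a,\qquad P_a:=\pi_a\bigl(\bZ^n\cap[-R,R]^n\bigr).
\]
We call $a$ \emph{separated} if $\cL_a\cap[-3R,3R]^n=\{0\}$.
\end{notation}

If $a$ is separated, then $\pi_a$ is injective on $\bZ^n\cap[-R,R]^n$. The next definition measures how far $\cL_a$ is from resembling $R\bZ^n$.

\begin{definition}\label{def:height}
We say that $a$ has \emph{height at most $H$} if there are a subgroup $\cN\subseteq\bZ^m$ of index at most $H$ and an injective linear map $T:\bR^m\to\bR^n$ such that
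\[
T(\cN)\subseteq\cL_a\qquad\text{and}\qquad\det\bigl(I+R^{-2}T^\top T\bigr)\leq H^2.
\]
\end{definition}

For comparison, take $\cN=\bZ^m$, and let the columns of $T$ be independent vectors of $\cL_a$. Vectors of Euclidean length $O(R)$ would give height $2^{O(n)}$. Vectors of length $O(\sqrt n\,R)$ give height $n^{O(n)}$.

\subsection{The Height of a Random Lattice}\label{subsec:random}

We show that, for a random $a$, no choice of $\cN$ and $T$ does better than $n^{\Omega(n)}$. The saving comes from the following volume estimate, proved in Appendix~\ref{app:volume}.

\begin{lemma}\label{lem:volume}
For every $Y\geq1$, the set of real $n\times m$ matrices $Z$ with $\det(I+Z^\top Z)\leq Y$ has volume at most $Y^{2n}(C/n)^{nm/2}$.
\end{lemma}

\begin{proposition}\label{prop:random}
There is a separated $a\in G^n$ that does not have height at most $n^{n/40}$.
\end{proposition}

\begin{proof}
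Put $H=n^{n/40}$, and choose $a\in G^n$ uniformly at random. Each nonzero integer vector in $[-3R,3R]^n$ is nonzero modulo $N$, so it lies in $\cL_a$ with probability $1/N$. Hence $a$ fails to be separated with probability at most $(6R+1)^n/N<1/2$. It remains to show that $a$ has height at most $H$ with probability less than $1/2$.

\paragraph{Step 1: the subgroups.} A subgroup $\cN\subseteq\bZ^m$ of index at most $H$ is determined by its Hermite normal form. There are at most $H^m$ choices for the diagonal of this matrix, and then at most $H^m$ choices for the other entries. So there are at most $H^n$ such subgroups.

For each of them we fix a convenient basis. The dual lattice $\cN^*$ contains $\bZ^m$. For $1\leq i\leq m$, choose $w_i\in\cN^*\cap\operatorname{span}(e_1,\dots,e_i)$ with least positive $i$-th coordinate, and reduce its earlier coordinates modulo $1$. The vectors $w_i$ form a basis of $\cN^*$, and all their entries lie in $[0,1]$. Let $Q$ be the inverse of the matrix with rows $w_i$. Then
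\[
\cN=Q\bZ^m,\qquad|\det Q|\leq H,\qquad\|Q^{-1}\|_{\mathrm{op}}\leq m.
\]

Let $\cX_Q$ be the set of integer $n\times m$ matrices $X$ of rank $m$ for which $Z=R^{-1}XQ^{-1}$ satisfies $\det(I+Z^\top Z)\leq H^2$. If $\cN$ and $T$ are as in Definition~\ref{def:height}, then $X=TQ$ belongs to $\cX_Q$, and all its columns lie in $\cL_a$.

\paragraph{Step 2: a single matrix.} For $X\in\cX_Q$ we have
\[
0<\det(X^\top X)=R^{2m}(\det Q)^2\det(Z^\top Z)\leq R^{2m}H^4.
\]
By the Cauchy--Binet formula, $X$ has a nonzero $m\times m$ minor of absolute value at most $R^mH^2$. This is less than $N$ by~\eqref{eq:R}, so $X$ has rank $m$ modulo $N$. Therefore all columns of $X$ lie in $\cL_a$ with probability exactly $N^{-m}\leq R^{-nm}$.

\paragraph{Step 3: the number of matrices.} Let $X\in\cX_Q$, and let $W$ be a real $n\times m$ matrix with entries in $[-1/2,1/2]$. The matrix $Z'=R^{-1}(X+W)Q^{-1}$ satisfies $\|Z'-Z\|_{\mathrm{op}}\leq nm/R\leq1$. Hence $|Z'y|^2\leq2|Zy|^2+2|y|^2$ for all $y\in\bR^m$, and so
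\[
\det\bigl(I+Z'^\top Z'\bigr)\leq3^m\det\bigl(I+Z^\top Z\bigr)\leq3^mH^2.
\]
The unit cubes centered at the points of $\cX_Q$ have disjoint interiors, and the map $Z'\mapsto RZ'Q$ multiplies volumes by $R^{nm}|\det Q|^n$. Lemma~\ref{lem:volume} now gives
\[
|\cX_Q|\leq R^{nm}H^n\cdot(3^mH^2)^{2n}(C/n)^{nm/2}.
\]

Combining the three steps and using $m\geq n/3$, we see that $a$ has height at most $H$ with probability at most
\[
H^{6n}(C/n)^{nm/2}\leq n^{3n^2/20}\,(C/n)^{n^2/6}.
\]
Since $3/20<1/6$, this is less than $1/2$ for large $n$.
\end{proof}

\subsection{Lifting the Bohr Set}\label{subsec:lift}

From here until the end of the proof of Proposition~\ref{prop:height}, we fix a separated $a$ and a Bohr set $B=B(\Lambda,\rho)\subseteq P_a$ with $\rho\leq\sqrt2$.

\begin{notation}\label{ntn:cost}
Put
\[
d=|\Lambda|,\qquad\ell=\log\frac{2N}{|B|},\qquad\Delta=\ell+\min\{d,\ell\}\cdot\log\log n.
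\]
We call $\Delta$ the \emph{cost} of $B$.
\end{notation}

We first describe $B$ as the set of lattice points in a cube.

\begin{lemma}\label{lem:lift}
There are a lattice $U$ with $\bZ^d\subseteq U\subseteq N^{-1}\bZ^d$, a homomorphism $\phi:U\to G$ with kernel $\bZ^d$, and a cube $K=[-\theta,\theta]^d$ with $0<\theta\leq1/4$, such that $S=U\cap K$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item The map $\phi$ is a bijection from $S$ to $B$, and $|S+S|\leq N$.
\item There is a map $x:S\to\bZ^n\cap[-R,R]^n$ with $\pi_a(x(u))=\phi(u)$ for all $u\in S$, and
\begin{equation}\label{eq:additive}
x(u+v)=x(u)+x(v)\qquad\text{whenever }u,\,v,\,u+v\in S.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Write the characters in $\Lambda$ as $b\mapsto e^{2\pi i\gamma_jb/N}$, where $\gamma=(\gamma_1,\dots,\gamma_d)\in\bZ^d$. Since $B\subseteq P_a\neq G$, the vector $\gamma$ is nonzero modulo $N$. Let $U=\bZ^d+\bZ\cdot\gamma/N$. As $N$ is prime, the formula $\phi(z+b\gamma/N)=b\bmod N$ defines a homomorphism from $U$ onto $G$ with kernel $\bZ^d$.

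Let $\theta=\pi^{-1}\arcsin(\rho/2)\leq1/4$. An element $b$ lies in $B$ exactly when $b\gamma/N$ is congruent modulo $\bZ^d$ to a point of $K$, so $\phi(S)=B$. Since $N$ is odd, no point of $U$ has a coordinate equal to $\pm1/2$. Hence $\phi$ is injective on $U\cap[-1/2,1/2]^d$, a set that contains both $S$ and $S+S$. This proves (a).

For $u\in S$ we have $\phi(u)\in P_a$, so we may choose $x(u)\in\bZ^n\cap[-R,R]^n$ with $\pi_a(x(u))=\phi(u)$. If $u,v,u+v\in S$, then $x(u)+x(v)-x(u+v)$ lies in $\cL_a\cap[-3R,3R]^n=\{0\}$. This proves (b).
\end{proof}

\subsection{Passing to a Fine Sublattice}\label{subsec:fine}

We would like $x$ to be the restriction of a linear map. This need not be the case: if the points of $S$ are far apart, then~\eqref{eq:additive} may impose very few conditions. We therefore look for a subspace in which $U$ is fine compared with $K$, and which still accounts for a good part of $S$.

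\begin{notation}
A \emph{lattice subspace} for a lattice $\Gamma$ is a subspace spanned by vectors of $\Gamma$. Volumes and determinants are always computed in the span of the object concerned, and both equal $1$ in dimension $0$.
\end{notation}

The rank $d$ may be enormous, so we begin by reducing the dimension. For this we use the following theorem, often called the weak polynomial Freiman--Ruzsa theorem over $\bZ$.

\begin{theorem}[{\cite[Theorem 1.3]{GGMT25}}]\label{thm:weakPFR}
If $S\subseteq\bZ^d$ is finite and nonempty, and $|S+S|\leq\kappa|S|$ with $\kappa\geq2$, then some $S'\subseteq S$ with $|S'|\geq\kappa^{-C}|S|$ lies in an affine subspace of dimension at most $C\log\kappa$.
\end{theorem}

The second ingredient is a general fact about lattices, proved in Appendix~\ref{app:lattice}.

\begin{lemma}\label{lem:fine_general}
Let $\Gamma$ be a full-rank lattice in a Euclidean space of dimension $D\geq1$, and let $K$ be an origin-symmetric convex body in that space. There is a lattice subspace $E$ such that
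\[
(\Gamma\cap E)+\tfrac16(K\cap E)=E\qquad\text{and}\qquad
\frac{\vol(K\cap E)}{\det(\Gamma\cap E)}\geq\frac{|\Gamma\cap K|}{(C\log(2D))^{4D}}.
\]
\end{lemma}

Together these give the subspace we want.

\begin{lemma}\label{lem:fine}
Suppose that $\Delta\leq n\log n$. There is a lattice subspace $E$ for $U$, of dimension $r\leq C\Delta$, such that $U_0=U\cap E$ and $K_0=K\cap E$ satisfy
\[
U_0+\tfrac16K_0=E\qquad\text{and}\qquad\frac{\vol(K_0)}{\det U_0}\geq e^{-C\Delta}N.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:lift}(a), we have $|S|=2e^{-\ell}N$ and $|S+S|\leq e^{\ell}|S|$. Apply Theorem~\ref{thm:weakPFR} to $N\cdot S\subseteq\bZ^d$ with $\kappa=e^{\ell}$. We obtain $S'\subseteq S$ with $|S'|\geq e^{-C\ell}N$ whose linear span $V$ has dimension $D\leq C\min\{d,\ell\}$.

If $D=0$, take $E=\{0\}$; the required ratio is then $1=|S'|\geq e^{-C\ell}N$. Otherwise, apply Lemma~\ref{lem:fine_general} to the lattice $U\cap V$ and the body $K\cap V$, whose intersection contains $S'$. Since $D\leq C\Delta\leq n^2$, the loss is
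\[
(C\log(2D))^{4D}\leq\exp(8D\log\log n)\leq e^{C\Delta}.\qedhere
\]
\end{proof}

\subsection{The Linear Structure}\label{subsec:linear}

On a fine lattice, local additivity does imply linearity. The proof is the familiar contraction of a loop to a point, with all intermediate points rounded to the lattice.

\begin{lemma}\label{lem:linear}
Let $U_0$ be a full-rank lattice in a normed space $E$ with closed unit ball $K_0$, and suppose that $U_0+\frac16K_0=E$. Let $x:U_0\cap K_0\to[-R,R]^n$ satisfy $x(u+v)=x(u)+x(v)$ whenever $u,v,u+v\in U_0\cap K_0$. Then the set $S_0=U_0\cap\frac12K_0$ generates $U_0$, and there is a linear map $M:E\to\bR^n$ that agrees with $x$ on $S_0$ and satisfies $M(K_0)\subseteq[-6R,6R]^n$.
\end{lemma}

\begin{proof}
For each $y\in E$, fix a point $[y]\in U_0$ with $\|[y]-y\|\leq1/6$, taking $[y]=y$ when $y\in U_0$.

\paragraph{Step 1: generation.} Let $u\in U_0$, and let $t\geq6\|u\|$ be a positive integer. Consecutive points of the sequence $[ju/t]$, for $0\leq j\leq t$, are at distance at most $1/6+2/6=1/2$. Therefore
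\begin{equation}\label{eq:generation}
u\text{ is a sum of }t\text{ elements of }S_0.
\end{equation}

\paragraph{Step 2: relations.} We claim that if $s_1,\dots,s_q\in S_0$ have sum zero, then $\sum_ix(s_i)=0$. Put $p_i=s_1+\dots+s_i$, so that $p_0=p_q=0$. Choose a positive integer $t\geq6\max_i\|p_i\|$, and define
\[
p_{i,j}=[jp_i/t]\qquad(0\leq i\leq q,\ 0\leq j\leq t).
\]
For $i,j\geq1$, consider the four points $p_{i-1,j-1}$, $p_{i,j-1}$, $p_{i-1,j}$ and $p_{i,j}$. Before rounding, any two of them are at distance at most $1/2+1/6$. After rounding, they are at distance at most $1$. We may thus expand $x(p_{i,j}-p_{i-1,j-1})$ in two ways:
\[
x(p_{i,j}-p_{i-1,j})+x(p_{i-1,j}-p_{i-1,j-1})=x(p_{i,j}-p_{i,j-1})+x(p_{i,j-1}-p_{i-1,j-1}).
\]
Sum over $1\leq i\leq q$. Since $p_{0,j}=p_{q,j}=0$ for every $j$, the second terms on the left cancel against the first terms on the right. Hence the sum
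\[
\sum\nolimits_{i=1}^qx(p_{i,j}-p_{i-1,j})
\]
does not depend on $j$. At $j=0$ it is zero, because $x(0)=0$. At $j=t$ it equals $\sum_ix(s_i)$. This proves the claim.

\paragraph{Step 3: extension.} The set $S_0$ is symmetric, and $x(-s)=-x(s)$. By Steps 1 and 2, the restriction of $x$ to $S_0$ extends to a homomorphism on $U_0$, and hence to a linear map $M$ on $E$. By~\eqref{eq:generation}, we have $\|Mu\|_\infty\leq(6\|u\|+1)R$ for all $u\in U_0$. Applying this to large multiples of $u$ gives $\|Mu\|_\infty\leq6R\|u\|$. Rational multiples of lattice vectors are dense in $E$, so the same bound holds on all of $E$.
\end{proof}

\subsection{A Map of Small Height}\label{subsec:height}

We now turn the linear map into a witness for Definition~\ref{def:height}. This is where we use the feature that distinguishes Bohr sets from other progressions: the cube $K$ is aligned with the kernel $\bZ^d$ of $\phi$.

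\begin{proposition}\label{prop:height}
There is an absolute constant $c_0\in(0,1)$ such that, if $\Delta\leq c_0n\log n$, then $a$ has height at most $n^{n/40}$.
\end{proposition}

\begin{proof}
Let $E,r,U_0,K_0$ be given by Lemma~\ref{lem:fine}, and define $\sigma$ by
\[
\frac{\vol(K_0)}{\det U_0}=\sigma N.
\]
We have $\sigma\geq e^{-C\Delta}$ and $r\leq C\Delta$, with constants that do not depend on $c_0$. So if $c_0$ is small enough and $n$ is large, then
\begin{equation}\label{eq:budget}
\sigma^{-1}\,4^r\,e^{36\pi n}\leq n^{n/40}.
\end{equation}
In particular $\sigma N>1$, and so $r\geq1$.

Apply Lemma~\ref{lem:linear} to the map $x$ from Lemma~\ref{lem:lift}. We obtain a linear map $M:E\to\bR^n$ with $M(K_0)\subseteq[-6R,6R]^n$. It agrees with $x$ on the generating set $S_0=U_0\cap\frac12K_0$, so
\begin{equation}\label{eq:compatible}
Mu\in\bZ^n\qquad\text{and}\qquad\pi_a(Mu)=\phi(u)\qquad\text{for all }u\in U_0.
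\end{equation}

\paragraph{Step 1: the rank of $M$.} By averaging, some translate of $\frac14K_0$ in $E$ contains at least $4^{-r}\sigma N$ points of $U_0$. Subtracting one of these points from all of them gives
\[
|S_0|\geq4^{-r}\sigma N\geq n^{-n/40}N.
\]
Since $\phi$ is injective on $S_0$, so is $M$. Moreover, $M(S_0)\subseteq\bZ^n\cap[-R,R]^n$. A subspace of dimension $q$ contains at most $(2R+1)^q$ points of this set, because it projects injectively onto some $q$ coordinates. By~\eqref{eq:R}, we have $(2R+1)^{n/2}<n^{-n/40}N$. Therefore $M$ has rank at least $m$.

\paragraph{Step 2: the index.} Let $\cM=U_0\cap\bZ^d$, which is the kernel of $\phi$ on $U_0$. It has index at most $N$ in $U_0$, so $\vol(K_0)/\det\cM\geq\sigma$. By~\eqref{eq:compatible}, we have $M(\cM)\subseteq\cL_a$.

Choose $r$ of the $d$ coordinates such that the coordinate projection $p:E\to\bR^r$ is a bijection. Put
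\[
\cN_0=p(\cM)\subseteq\bZ^r,\qquad K_1=p(K_0)\subseteq[-1/4,1/4]^r,\qquad T_0=M\circ p^{-1}.
\]
A linear bijection preserves the ratio of a volume to a determinant, so
\[
\frac{\vol(K_1)}{[\bZ^r:\cN_0]}\geq\sigma.
\]
The numerator is at most $1$, and the denominator is at least $1$. Consequently,
\begin{equation}\label{eq:index}
[\bZ^r:\cN_0]\leq\sigma^{-1}\qquad\text{and}\qquad\vol(K_1)\geq\sigma.
\end{equation}

\paragraph{Step 3: the determinant.} For $y\in K_1$ we have $\pi|y|^2\leq r$ and $|T_0y|^2\leq36nR^2$. Restricting a Gaussian integral to $K_1$, and using~\eqref{eq:index} and~\eqref{eq:budget}, we get
\[
\det\bigl(I+R^{-2}T_0^\top T_0\bigr)^{-1/2}
=\int_{\bR^r}e^{-\pi|y|^2-\pi|T_0y|^2/R^2}\,\dd y
\geq\sigma e^{-r-36\pi n}\geq n^{-n/40}.
\]

\paragraph{Step 4: selecting columns.} By Step 1, there is a set $J$ of $m$ indices such that the corresponding columns of $T_0$ are independent. Let $T$ be the restriction of $T_0$ to $\bR^J$, and let $\cN=\cN_0\cap\bZ^J$. Then $T$ is injective and $T(\cN)\subseteq\cL_a$. The group $\bZ^J/\cN$ embeds in $\bZ^r/\cN_0$, so $\cN$ has index at most $\sigma^{-1}\leq n^{n/40}$.

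Finally, for any square matrix $X$, the determinant of $I+X$ is the sum of all principal minors of $X$. When $X=R^{-2}T_0^\top T_0$, these minors are nonnegative. Hence
\[
\det\bigl(I+R^{-2}T^\top T\bigr)\leq\det\bigl(I+R^{-2}T_0^\top T_0\bigr)\leq\bigl(n^{n/40}\bigr)^2.\qedhere
\]
\end{proof}

Propositions~\ref{prop:random} and~\ref{prop:height} together give the main result of this section.

\begin{lemma}\label{lem:main}
Let $n$ be sufficiently large, and let $N\geq n^{3n}$ be prime. There is a separated $a\in(\bZ/N\bZ)^n$ such that every Bohr set $B=B(\Lambda,\rho)\subseteq P_a$ with $\rho\leq\sqrt2$ satisfies
\[
\ell+\min\{|\Lambda|,\ell\}\cdot\log\log n>c_0\,n\log n,\qquad\text{where }\ell=\log\frac{2N}{|B|}.
\]
In particular, for an absolute constant $c_1>0$,
\[
|B|\leq\exp\left(-c_1\frac{n\log n}{\log\log n}\right)N,
\]
and if $|\Lambda|\leq c_1n\log n/\log\log n$, then $|B|\leq n^{-c_1n}N$.
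\end{lemma}

\begin{proof}
Take $a$ from Proposition~\ref{prop:random}. By Proposition~\ref{prop:height}, every such Bohr set has cost greater than $c_0n\log n$, which is the first assertion. It implies that $2\ell\log\log n>c_0n\log n$. If $|\Lambda|\log\log n\leq\frac12c_0n\log n$, it also implies that $\ell>\frac12c_0n\log n$. Since $|B|=2e^{-\ell}N$, we may take $c_1=c_0/4$.
\end{proof}

\section{Applications}\label{sec:applications}

All three results in the introduction use the same set. Given $n$, $N$ and $k$, take $a$ from Lemma~\ref{lem:main}, and define
\begin{equation}\label{eq:A}
A=\pi_a\left(\bZ^n\cap\left[-\frac{R}{4k},\frac{R}{4k}\right]^n\right).
\end{equation}
Since $a$ is separated, $|A|=(2\lfloor R/4k\rfloor+1)^n\geq(R/4k)^n$. Using~\eqref{eq:R}, we obtain
\begin{equation}\label{eq:A_properties}
|A|\geq(84k)^{-n}N\qquad\text{and}\qquad2kA-2kA\subseteq P_a.
\end{equation}

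\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n=\lfloor(L-1)/\log_2(84k)\rfloor$. Since $L$ is large and $k\leq L$, we have
\[
n\geq L_k/C\qquad\text{and}\qquad\sqrt L\leq n\leq L.
\]
In particular, $n$ is large and $N\geq n^{3n}$. By~\eqref{eq:A_properties}, the set $A$ in~\eqref{eq:A} has density at least $2^{1-L}=\alpha$.

Suppose that $y+B\subseteq kA-kA$. As $0\in B$, we have $y\in kA-kA$, and so $B\subseteq2kA-2kA\subseteq P_a$. Both conclusions now follow from Lemma~\ref{lem:main}, because $n\log n\geq L_k\log L/C$ and $\log\log n\leq\log\log L$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tradeoff}]
For (a), the set $kA-kA$ contains $B(\Lambda,1/\kappa)$. Comparing~\eqref{eq:bohr_size} with~\eqref{eq:main_any_rank} gives
\[
|\Lambda|\log(2\pi\kappa)\geq cL_k\log L/\log\log L.
\]

For (b), let $\rho'=\min\{\rho,1\}$. When $L$ is large in terms of $k$ and $\kappa$, the bound~\eqref{eq:main_low_rank} applies to $B(\Lambda,\rho')$. Comparing it with~\eqref{eq:bohr_size} gives
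\[
\kappa L\log(2\pi/\rho')\geq cL_k\log L.
\]
Thus $\rho'\leq2\pi L^{-c/(\kappa\log(2k))}$, which is at most $L^{-c'}<1$ when $c'$ is small enough. In particular $\rho=\rho'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sparse}]
Let $n=\lfloor\log N/(3\log\log N)\rfloor$. For large $N$ we have
\[
n^{3n}\leq N,\qquad n\log n\geq\tfrac14\log N,\qquad\log\log n\leq\log\log\log N.
\]
The set $A$ in~\eqref{eq:A} has the required size by~\eqref{eq:A_properties}, and $kA-kA\subseteq P_a$. Now apply Lemma~\ref{lem:main}.
\end{proof}

We finish by showing that Lemma~\ref{lem:main} cannot be improved by more than the factor $\log\log n$, either in the rank or in the logarithm of the density.

\begin{proposition}\label{prop:sharp}
For every separated $a$, the progression $P_a$ contains a Bohr set of radius $1$, rank at most $Cn\log n$, and density at least $n^{-Cn}$.
\end{proposition}

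\begin{proof}
The lattice $\cL_a$ has determinant $N$. By Minkowski's second theorem and Mahler's basis lemma~\cite[Chapters V and VIII]{Cas59}, it has a basis $v_1,\dots,v_n$ with $\prod_i\|v_i\|_\infty\leq n^nN$. Each $\|v_i\|_\infty$ exceeds $3R$, so the integers
\[
t_i=\bigl\lceil\log_2(n\|v_i\|_\infty/R)\bigr\rceil
\]
are positive. By~\eqref{eq:R}, their sum is at most $Cn\log n$.

Let $\xi_1,\dots,\xi_n$ be the dual basis. The formula $\chi_i(\pi_a(x))=e^{2\pi i\langle\xi_i,x\rangle}$, in which the exponent uses the imaginary unit, defines a character $\chi_i$ of $G$. Let $\Lambda$ consist of the characters $\chi_i^{2^t}$ with $1\leq i\leq n$ and $0\leq t\leq t_i$.

Suppose that $\pi_a(x)\in B(\Lambda,1)$. Then each number $2^t\langle\xi_i,x\rangle$ with $0\leq t\leq t_i$ is within $1/6$ of an integer. Doubling a number that is within $1/6$ of an integer doubles its distance to $\bZ$, so $\langle\xi_i,x\rangle$ is within $2^{-t_i}$ of an integer. After subtracting a vector of $\cL_a$ from $x$, we may assume that $|\langle\xi_i,x\rangle|\leq2^{-t_i}$ for every $i$. Then
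\[
\|x\|_\infty\leq\sum\nolimits_i2^{-t_i}\|v_i\|_\infty\leq R.
\]
Hence $B(\Lambda,1)\subseteq P_a$. The density bound follows from~\eqref{eq:bohr_size}.
\end{proof}

\appendix

\section{Lattice Tools}\label{app:lattice}

This appendix proves Lemma~\ref{lem:fine_general}. The method, choosing a densest sublattice, is standard in this area; see~\cite{DR16,RS24,RR23}.

\begin{notation}
For a discrete set $X$ in a Euclidean space and $s>0$, write $\varrho_s(X)=\sum_{v\in X}e^{-\pi|v|^2/s^2}$. If $F$ is a lattice subspace for $\Gamma$, then $\Pi_F$ denotes the orthogonal projection onto $F^\perp$.
\end{notation}

We use the following three theorems.

\begin{theorem}[Reverse Minkowski theorem~\cite{RS24}]\label{thm:RM}
Let $\Gamma$ be a lattice of rank $D\geq1$ all of whose sublattices have determinant at least $1$. Then $\varrho_{1/t}(\Gamma)\leq3/2$ for $t=C\log(2D)$.
\end{theorem}

\begin{theorem}[Subspace flatness~\cite{RR23}]\label{thm:RR}
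Let $\Gamma\subseteq\bR^D$ be a full-rank lattice, let $K\subseteq\bR^D$ be an origin-symmetric convex body, and let $\tau>0$. Suppose that
\[
\det(\Pi_F\Gamma)\leq\tau^{D-\dim F}\vol(\Pi_FK)
\]
for every lattice subspace $F\neq\bR^D$. Then $\Gamma+C\tau\log^3(2D)\,K=\bR^D$.
\end{theorem}

\begin{theorem}[$M$-ellipsoids~\cite{Mil86}; see {\cite[Chapter 8]{AGM15}}]\label{thm:M}
For every origin-symmetric convex body $K\subseteq\bR^D$ there is an origin-symmetric ellipsoid $\cE$ such that each of $K$ and $\cE$ can be covered by $C^D$ translates of the other.
\end{theorem}

We also need two classical facts. The first is Brunn's theorem: among parallel sections of an origin-symmetric convex body, the one through the origin has the largest volume. The second is the identity
\begin{equation}\label{eq:det}
\det\Gamma=\det(\Gamma\cap F)\cdot\det(\Pi_F\Gamma),
\end{equation}
valid for every lattice subspace $F$.

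\subsection{Counting Lattice Points}

For a fixed lattice $\Gamma$ and body $K$, write
\[
w(F)=\frac{\vol(K\cap F)}{\det(\Gamma\cap F)}.
\]
We first show that if $K$ contains many lattice points, then some lattice subspace has large $w(F)$.

\begin{lemma}\label{lem:count}
In the setting of Lemma~\ref{lem:fine_general}, there is a lattice subspace $F$ with
\[
|\Gamma\cap K|\leq(C\log(2D))^D\,w(F).
\]
\end{lemma}

\begin{proof}
The statement is invariant under invertible linear maps. We may therefore assume that the ellipsoid $\cE$ of Theorem~\ref{thm:M} is the Euclidean ball of radius $\sqrt D$.

For any lattice $\Gamma'$ of rank $q$, any $y$ in its span, and any $t\geq1$, Poisson summation gives
\begin{equation}\label{eq:poisson}
\varrho_1(\Gamma'+y)\leq\varrho_1(\Gamma')=\frac{\varrho_1(\Gamma'^*)}{\det\Gamma'},\qquad
\varrho_1(\Gamma')\leq t^q\varrho_{1/t}(\Gamma').
\end{equation}
Covering $K$ by translates of $\cE$, we deduce that
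\begin{equation}\label{eq:count_gaussian}
|\Gamma\cap K|\leq C^D\max_y|(\Gamma+y)\cap\cE|\leq C^De^{\pi D}\varrho_1(\Gamma).
\end{equation}

Choose a lattice subspace $F$ that minimizes $\det(\Gamma\cap F)$, and put $\Gamma_0=\Gamma\cap F$. A minimizer exists, since only finitely many sublattices have determinant at most $1$. By~\eqref{eq:det}, every primitive sublattice of $\Pi_F\Gamma$ has determinant $\det(\Gamma\cap F')/\det\Gamma_0$ for some lattice subspace $F'\supseteq F$. Every primitive sublattice of $\Gamma_0^*$ is dual to a projection of $\Gamma_0$, so it has determinant $\det(\Gamma\cap F')/\det\Gamma_0$ for some lattice subspace $F'\subseteq F$. By minimality, all these determinants are at least $1$.

Theorem~\ref{thm:RM} therefore applies to both $\Pi_F\Gamma$ and $\Gamma_0^*$, with $t=C\log(2D)\geq1$; a lattice of rank $0$ satisfies its conclusion trivially. Splitting $\Gamma$ into cosets of $\Gamma_0$ and using~\eqref{eq:poisson}, we obtain
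\begin{equation}\label{eq:count_det}
\varrho_1(\Gamma)\leq\varrho_1(\Pi_F\Gamma)\,\varrho_1(\Gamma_0)
=\frac{\varrho_1(\Pi_F\Gamma)\,\varrho_1(\Gamma_0^*)}{\det\Gamma_0}
\leq\frac94\cdot\frac{t^D}{\det\Gamma_0}.
\end{equation}

Finally, $\cE\cap F$ contains a unit cube of $F$. Covering $\cE$ by translates of $K$ and applying Brunn's theorem gives
\[
1\leq\vol(\cE\cap F)\leq C^D\vol(K\cap F).
\]
Together with~\eqref{eq:count_gaussian} and~\eqref{eq:count_det}, this proves the lemma.
\end{proof}

\subsection{The Covering Radius}

\begin{proof}[Proof of Lemma~\ref{lem:fine_general}]
Let $C_1$ be the constant in Theorem~\ref{thm:RR}, enlarged if necessary so that
\[
\tau:=\frac{1}{6C_1\log^3(2D)}\leq1.
\]
Choose a lattice subspace $E$ that maximizes $\tau^{\dim E}w(E)$. A maximizer exists, since $w(\{0\})=1$ and only finitely many lattice subspaces have $w(F)\geq1$. Comparing $E$ with the subspace $F$ from Lemma~\ref{lem:count} gives
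\[
w(E)\geq\tau^{\dim E}w(E)\geq\tau^Dw(F)\geq\frac{|\Gamma\cap K|}{(C\log(2D))^{4D}}.
\]

It remains to check the covering property, which is trivial if $E=\{0\}$. Otherwise, let $F\subsetneq E$ be any lattice subspace. By Fubini's theorem and Brunn's theorem,
\[
\vol(K\cap E)\leq\vol(K\cap F)\cdot\vol\bigl(\Pi_F(K\cap E)\bigr).
\]
Combining this with~\eqref{eq:det} and the maximality of $E$, we find
\[
\frac{\vol\bigl(\Pi_F(K\cap E)\bigr)}{\det\bigl(\Pi_F(\Gamma\cap E)\bigr)}\geq\frac{w(E)}{w(F)}\geq\tau^{-(\dim E-\dim F)}.
\]
So Theorem~\ref{thm:RR} applies inside $E$. Since $\dim E\leq D$, it gives $(\Gamma\cap E)+\frac16(K\cap E)=E$.
\end{proof}

\section{A Volume Estimate}\label{app:volume}

\begin{proof}[Proof of Lemma~\ref{lem:volume}]
For $0\leq j\leq m$ and $q>0$, define
\[
I_j(q)=\int_{\bR^{n\times j}}\det\bigl(I_n+ZZ^\top\bigr)^{-q}\,\dd Z,
\]
with the convention $I_0(q)=1$; here $I_n$ inside the determinant is the $n\times n$ identity matrix. We have $\det(I+Z^\top Z)=\det(I_n+ZZ^\top)$, so the volume to be estimated is at most $Y^{2n}I_m(2n)$.

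We integrate out one column at a time. Write $Z=(Z',z)$ and $\Sigma=I_n+Z'Z'^\top$. Then
\[
\det\bigl(I_n+ZZ^\top\bigr)=\det\Sigma\cdot\bigl(1+z^\top\Sigma^{-1}z\bigr).
\]
The substitution $z=\Sigma^{1/2}y$ yields
\[
I_j(q)=I_{j-1}\bigl(q-\tfrac12\bigr)\int_{\bR^n}(1+|y|^2)^{-q}\,\dd y.
\]
Starting from $q=2n$, all the exponents that occur in $m$ steps are at least $n$. Therefore
\[
I_m(2n)\leq\left(\int_{\bR^n}(1+|y|^2)^{-n}\,\dd y\right)^m
=\left(\frac{\pi^{n/2}\,\Gamma(n/2)}{\Gamma(n)}\right)^m
\leq(C/n)^{nm/2},
\]
where $\Gamma(\cdot)$ now denotes the gamma function, and the last step is Stirling's formula.
\end{proof}

\end{document}
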